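\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{mathtools,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\usepackage[algo2e,ruled,linesnumbered]{algorithm2e}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname*{\mathbb{E}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\title{Robust PCA in an Arbitrary Subspace\\ up to Corruption Rate One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

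\begin{document}
\maketitle

\begin{abstract}
We consider data that lie in an arbitrary $k$-dimensional subspace of $\R^d$ and in which an adversary rewrites $s$ randomly located coordinates of each point. Kong, Qiao and Sen (ITCS 2024) obtained expected $\ell_1$ error $\tilde O(ks/d)$ when $ks^2=O(d)$. They asked whether $ks=O(d)$ suffices, and whether anything is possible when $ks\gg d$.

We answer both questions affirmatively. For a known subspace and bounded corruptions, Basis Pursuit has expected error $O(\min\{s,\frac{ks}{d}(1-\frac{2s}{d})^{-2}\})$ for all $k\le d$ and $s<d/2$. In the worst case over subspaces, no estimator does better by more than a constant factor. For Gaussian data in an unknown subspace and any corruption rate bounded away from $1/2$, we give an efficient algorithm with error $O(\frac{ks}{d}\sqrt{\log d})$ on average over the points, using $\tilde O(k+k^2s/d)$ samples. This error is optimal up to a constant factor when $s\le d^{1-\Omega(1)}$. When $ks$ is at most a small multiple of $d$, the same error is attained on each individual point with $\tilde O(k^2)$ samples.
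\end{abstract}

\section{Introduction}
High-dimensional data are often damaged one entry at a time, so that no sample arrives intact. If the clean data lie in a low-dimensional subspace, the coordinates are redundant, and one may hope to repair the damaged entries from the others. The classical guarantees for this task assume that the subspace is incoherent, meaning that no coordinate carries much information of its own.

Kong, Qiao and Sen~\cite{KQS24} showed that this assumption can be dropped if the corruptions have random locations and approximate recovery is enough. Their benchmark is the span of $k$ standard basis vectors. When $s$ of the $d$ coordinates are corrupted, $ks/d$ informative coordinates are lost on average. They proved that no $k$-dimensional subspace is much worse than this one, provided that $ks^2=O(d)$. Even for $k=1$, this allows only an $O(1/\sqrt d)$ fraction of corrupted entries.

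We show that the benchmark is correct at every corruption rate bounded away from $1/2$, with no condition relating $k$ to $s$. We also determine how the error grows as the rate approaches $1/2$.

\subsection{Problem Setup}
\paragraph{Notations.} Throughout, $1\le k\le d$, $1\le s<d/2$, and
\[
 p\coloneqq s/d,\qquad \eps\coloneqq 1-2p .
\]
For a matrix $H$, the norms $\|H\|_1$ and $\|H\|_\infty$ and the absolute value $|H|$ are entrywise. The Frobenius, operator and nuclear norms are $\|H\|_F$, $\|H\|_{\mathrm{op}}$ and $\|H\|_*$. We write $a_+=\max\{a,0\}$. The letters $c,C$ denote positive absolute constants, and $\tilde O,\tilde\Omega$ suppress powers of $\log d$.

The following two problems are from~\cite{KQS24}. In both, the adversary sees all the clean data and all the corruption locations before it acts.

\begin{problem}[One point, known subspace]\label{prob:one}
A subspace $U\subseteq\R^d$ of dimension $k$ is given, and $x\in U$ is hidden. A uniformly random $s$-element set $S\subseteq[d]$ is drawn. The adversary reveals a vector $\tilde x$ that equals $x$ outside $S$ and satisfies $\|\tilde x-x\|_\infty\le B$. The task is to estimate $x$.
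\end{problem}

\begin{problem}[Gaussian dataset, unknown subspace]\label{prob:many}
Points $x^{(1)},\dots,x^{(n)}$ are drawn independently from $\N(\mu,\Sigma)$, where $\mu$ and $\Sigma$ are unknown, $\Sigma$ has rank $k$, and $\max_j\Sigma_{jj}\le B^2$. Each point receives an independent, uniformly random $s$-element set $S^{(i)}\subseteq[d]$, on which the adversary changes it arbitrarily. The task is to estimate the clean points, given the changed points and the parameters $k,s,B$.
\end{problem}

\subsection{Our Results}
For Problem~\ref{prob:one} we study Basis Pursuit (BP)~\cite{CDS01}, which returns any minimizer $x^*$ of $\|\hat x-\tilde x\|_1$ over $\hat x\in U$. Let $\err_U(S)$ be the supremum of $\|x^*-x\|_1$ over all $x\in U$, all corruptions on $S$ with $B=1$, and all minimizers $x^*$. By scaling, the error for general $B$ is at most $B\cdot\err_U(S)$.

\begin{theorem}\label{thm:tail}
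Let $U\subseteq\R^d$ be any $k$-dimensional subspace. For every integer $m\ge1$ and every $\delta\in(0,1]$,
\begin{equation}\label{eq:tail1}
 \Pr\bigl[\err_U(S)>(2+\delta)(m-1)\bigr]\le\binom{k+m-1}{m}\left(\frac{200p}{\delta^2}\right)^m .
\end{equation}
Moreover, for every $y\ge0$,
\begin{equation}\label{eq:tail2}
 \Pr\bigl[\err_U(S)>C(k+y)/\eps^2\bigr]\le 2e^{-y}.
\end{equation}
\end{theorem}

For comparison, let $t>0$ and $m=\lfloor t/4\rfloor+1$. The main bound of~\cite[Theorem 2]{KQS24} on the probability of error at least $t$ is $(12p\cdot ks)^m/m!$. With $\delta=1$, \eqref{eq:tail1} gives $(200p\cdot(k+m-1))^m/m!$, so the product $ks$ is replaced by $k+m-1$. It also gives $(200kp)^m$. Up to the constant, this is the bound that \cite[Appendix B]{KQS24} derives from a conjecture in extremal set theory. The factor $2+\delta$ cannot be lowered below $2$, because for $U=\Span(e_1+e_2)$ the error is $2$ with probability at least $p$.

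\begin{corollary}[Expected error]\label{cor:exp}
In Problem~\ref{prob:one}, the expected $\ell_1$ error of BP is $O(B\min\{s,kp/\eps^2\})$.
\end{corollary}

The previous bound was $\tilde O(Bkp\cdot\max\{ks^2/d,1\})$. For $k=d^{1/4}$ and $s=d^{3/4}$, that is no better than the trivial bound $O(Bd^{3/4})$, while Corollary~\ref{cor:exp} gives $O(B)$.

Our second theorem treats an unknown subspace. No guarantee of this kind was given in~\cite{KQS24} for $ks\gg d$.

\begin{theorem}\label{thm:data}
In Problem~\ref{prob:many}, suppose that $n\ge C\eps^{-4}k(1+kp)\ln^3(nd)$. Algorithm~\ref{alg} runs in polynomial time, and there is an event $\cE$ of probability at least $1-(nd)^{-3}$ such that its outputs satisfy
\[
 \E\left[\one_{\cE}\cdot\frac1n\sum_{i=1}^n\|\hat x^{(i)}-x^{(i)}\|_1\right]
 =O\left(\frac{Bkp\sqrt{\log(nd)}}{\eps^2}\right).
\]
\end{theorem}

Some exceptional event is unavoidable, since $\mu$ is unbounded and, with positive probability, one coordinate is corrupted in every sample. By the triangle inequality, the average of the $\hat x^{(i)}$ estimates $\mu$ with the same $\ell_1$ error plus $Bd/\sqrt n$.

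Theorem~\ref{thm:data} controls the average over the points. Throughout the range covered by~\cite[Theorem 5]{KQS24}, we obtain the same error for each point separately.

\begin{corollary}\label{cor:each}
In Problem~\ref{prob:many}, suppose that $ks\le c_0d$ for a small absolute constant $c_0>0$ and that $n=\tilde\Omega(k^2)$. There are a polynomial-time algorithm and a high-probability event $\cE'$ such that, for every $i\in[n]$,
\[
 \E\bigl[\one_{\cE'}\cdot\|\hat x^{(i)}-x^{(i)}\|_1\bigr]=O\bigl(Bkp\sqrt{\log(nd)}\bigr).
\]
\end{corollary}

We complement these results with lower bounds, proved in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
For all $k\le d$ and $s<d/2$, the following hold.
\begin{enumerate}
\item[(a)] In Problem~\ref{prob:one}, for some subspace, distribution of $x$ and adversary, every estimator has expected $\ell_1$ error $\Omega(B\min\{s,kp/\eps^2\})$.
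\item[(b)] In Problem~\ref{prob:many}, for some $\mu,\Sigma$ and adversary, every estimator has expected $\ell_1$ error $\Omega(Bkp\sqrt{\log(1/p)})$ on each point. This holds for every $n$, even if $\mu$ and $\Sigma$ are known.
\end{enumerate}
\end{theorem}

Thus BP is minimax optimal for Problem~\ref{prob:one}, up to an absolute constant, for all values of the parameters. The errors in Theorem~\ref{thm:data} and Corollary~\ref{cor:each} are optimal, including the logarithm, when $s\le d^{1-\Omega(1)}$ and $n\le d^{O(1)}$.

\section{An Overview of Our Approach}

\subsection{Basis Pursuit}
\paragraph{From one witness to many.} BP can incur error $t$ only if some $u\in U$ with $\|u\|_1=t$ has half of its mass on $S$, even after its entries are truncated at $1$. This is unlikely for a fixed $u$, and the difficulty is the union over all $u\in U$. A union bound over a net costs a factor $e^{\Theta(k)}$, which is too large when the target error $kp$ is far below $k$.

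Instead, we draw a test vector $z\in U$, independently of $S$, with density proportional to $e^{-\theta\|z\|_1}$. Its norm is about $k/\theta$, so it is unlikely to put much mass on $S$. Now suppose that $S$ has a witness $u$. Translation by $u$ changes the density of $z$ by a factor of at most $e^{\theta t}$, which does not depend on $k$. By symmetry, $|u_i+z_i|\ge|u_i|$ with probability at least $1/2$ for each $i$. Hence $u+z$ retains, on average, half of the truncated mass of $u$ on $S$, however large $z$ is. One witness therefore forces many test vectors to have large mass on $S$, and Markov's inequality shows that few sets have a witness. A refinement of this argument gives~\eqref{eq:tail1}.

\paragraph{Rates near one half.} Truncation turns $\ell_1$ distance $\eta^2$ into Euclidean distance at most $\eta$. The entropy integral of the truncated $\ell_1$ ball of radius $t$ is consequently $O(\sqrt{kt})$, with no logarithm. This gives~\eqref{eq:tail2}.

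\subsection{Recovery without Identifying the Subspace}
When $ks\gg d$, few samples are clean on any given $k$ coordinates, so the subspace recovery method of~\cite{KQS24} no longer applies. We use the linear relations among the \emph{samples} instead.

Let $X$ be the $n\times d$ matrix of clean data. Then $X=\Pi X$ for a projection $\Pi$ of rank $k+1$. For Gaussian data, every column of $\Pi$ has length $\tilde O(\sqrt{k/n})$, whatever $\Sigma$ is. Given an estimate $L$, we have $X=\Pi L+\Pi(X-L)$. We therefore fit the observations by a matrix of the form $ML+Z$, where $M$ ranges over a convex set of matrices with short columns and $Z$ is penalized by a semidefinite norm $\rho$.

The norm is large enough to stop $Z$ from fitting randomly located corruptions. It is also small on $M(X-L)$ for every admissible $M$. Up to this small term, $ML$ equals $MX$, whose rows lie in the true subspace. As a result, each round halves the error until it reaches the level claimed in Theorem~\ref{thm:data}. The analysis rests on one uniform inequality, so all rounds can use the same samples.

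\section{Related Work}
\paragraph{Comparison to [Kong-Qiao-Sen, ITCS'24].} We know of no improvement to the bounds of~\cite{KQS24} prior to this work. From that paper we take the model, the use of medians to bound the data, and the idea of a truncated nullspace condition; Lemma~\ref{lem:nec} is a variant of its Lemma 9. Corollary~\ref{cor:each} also uses its subspace recovery algorithm. The route proposed there to the range $ks=O(d)$ is a conjecture that contains the Erd\H{o}s Matching Conjecture (see~\cite{CLZ26,CSW26} for recent work on the latter). We neither use nor prove that conjecture.

\paragraph{Sampling in subspaces of $\ell_1$.} Talagrand~\cite{Tal90}, Cohen and Peng~\cite{CP15}, and Dai and Kosov~\cite{DK26} control the $\ell_1$ mass on random coordinates uniformly over a subspace, after reweighting or under incoherence. These estimates concern the untruncated mass and lose a factor $\log k$, which is necessary for independent sampling. Reis and Rothvoss~\cite{RR26} use a volume argument to remove this factor for a carefully chosen, reweighted set of coordinates. Our set $S$ can be neither chosen nor reweighted.

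Translating a symmetric measure is the idea behind the standard proof of the dual Sudakov inequality~\cite{LT91}, and it also underlies PAC-Bayesian bounds. Jambulapati, Lee, Liu and Sidford~\cite{JLLS23} use it with densities of the form $e^{-\|z\|}$ for sparsification. We combine it with a coordinatewise estimate that does not require the perturbation to be small.

\paragraph{Robust PCA and Massart noise.} The exact recovery theorems of~\cite{CLMW11,GWLCM10} assume incoherence on both sides of the matrix, and the signs of the corruptions may not depend on their locations. The bounds of~\cite{ANW12,KLT17} replace incoherence by bounded entries and allow arbitrary locations, but they pay for every corrupted entry. Closer to our setting, d'Orsi et al.~\cite{DLNNST21} recover a bounded low-rank matrix from independent symmetric noise, and \cite{ACL19} analyzes Lipschitz losses with a nuclear norm penalty for independent observations. Section~\ref{sec:nuclear} adapts this type of argument to our adversary. It reaches error $O(kp)$ per point only for $n=\Omega(d)$, whereas Theorem~\ref{thm:data} needs a number of samples polylogarithmic in $d$. Problem~\ref{prob:one} is also a fixed-design analogue of regression with Massart noise, for which \cite{DPT21} gives exact recovery from sufficiently many independent covariates.

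\paragraph{Ingredients of the algorithm.} The relation $X=MX$ is familiar from subspace clustering~\cite{EV13}. Our norm $\rho$ is a convex relaxation of the kind studied for sparse factorizations in~\cite{BMP08}, and is related to the semidefinite relaxation of sparse PCA~\cite{AEJL07}. Lemma~\ref{lem:D} is a bound on an offset Rademacher complexity in the sense of~\cite{LRS15}.

\section{Proof of the Basis Pursuit Guarantee}

\subsection{A Witness for Large Error}
For $v\in\R^d$, let $F_S(v)\coloneqq\sum_{i\in S}\min\{|v_i|,1\}$. For $t>0$, call $S$ \emph{$t$-heavy} if some $u\in U$ satisfies $\|u\|_1=t$ and $F_S(u)\ge t/2$.

\begin{lemma}\label{lem:nec}
If $\err_U(S)>t>0$, then $S$ is $t$-heavy. If $\err_U(S)>0$, then $S$ is $1$-heavy. In all cases, $\err_U(S)\le2s$.
\end{lemma}
\begin{proof}
Let $u=x^*-x$ and $w=\tilde x-x$. For each $i$ we have $|u_i-w_i|\ge|u_i|+|w_i|-2\min\{|u_i|,|w_i|\}$. Since $x^*$ is optimal and $w$ is supported on $S$ with entries in $[-1,1]$,
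\[
 0\ge\|u-w\|_1-\|w\|_1\ge\|u\|_1-2F_S(u).
\]
In particular, $\|u\|_1\le2s$. The inequality $F_S(u)\ge\|u\|_1/2$ is preserved when $u$ is scaled down, because $F_S(au)\ge aF_S(u)$ for $a\in[0,1]$. If $0<\|u\|_1<1$, it is also preserved when $u$ is scaled up to norm $1$, because no entry is truncated.
\end{proof}

\subsection{Perturbing the Witness}
\begin{lemma}\label{lem:shift}
Let $\theta>0$, and let $z$ have density proportional to $e^{-\theta\|z\|_1}$ with respect to Lebesgue measure on $U$. For every $u\in U$ and all integers $m,K\ge1$:
\begin{enumerate}
\item[(a)] $\E\|z\|_1^m=k(k+1)\cdots(k+m-1)/\theta^m$.
\item[(b)] $\E\phi(z)\ge e^{-\theta\|u\|_1}\E\phi(u+z)$ for every measurable $\phi\ge0$.
\item[(c)] $\E F_S(K(u+z))\ge\frac{K}{K+1}F_S(u)$ for every fixed $S\subseteq[d]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The volume of $\{z\in U:\|z\|_1\le t\}$ is proportional to $t^k$. Hence $\|z\|_1$ has the Gamma distribution with shape $k$ and rate $\theta$, which gives (a). For (b), substitute $u+z$ for $z$ in the integral defining $\E\phi(z)$ and use $\|u+z\|_1\le\|u\|_1+\|z\|_1$.

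For (c), it suffices to prove that $\Pr[K|u_i+z_i|<|u_i|]\le1/(K+1)$ for each $i$. This is trivial if $u_i=0$. Otherwise, the $i$-th coordinate is a nonzero linear functional on $U$. Marginals of log-concave densities are log-concave~\cite{Pre73}, so $z_i$ has an even density that is nonincreasing on $[0,\infty)$. Among intervals of a given length, the probability of containing $z_i$ is therefore nonincreasing in the distance from the center to $0$.

Consider the open intervals $I_0,\dots,I_K$ of radius $|u_i|/K$, where $I_j$ has center $(2j/K-1)u_i$. They are disjoint, and no center is farther from $0$ than that of $I_0$. Thus $\Pr[z_i\in I_0]\le1/(K+1)$, as required.
\end{proof}

\subsection{Counting Heavy Sets}
We first treat a fixed vector.

\begin{lemma}\label{lem:fixed}
For every $v\in\R^d$ and integer $m\ge1$, we have $\E_S(F_S(v)-m+1)_+^m\le(p\|v\|_1)^m$.
\end{lemma}
\begin{proof}
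Put $a_i=\min\{|v_i|,1\}$. After at most $m-1$ indices are deleted from $S$, the remaining $a_i$ still sum to at least $(F_S(v)-m+1)_+$. Summing over one index at a time gives
\[
 (F_S(v)-m+1)_+^m\le\sum_{\text{distinct }i_1,\dots,i_m\in S}a_{i_1}\cdots a_{i_m},
\]
where the tuples are ordered. Any $m$ distinct indices all belong to $S$ with probability at most $p^m$. The right-hand side thus has expectation at most $p^m(\sum_{i=1}^da_i)^m$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $t>0$, and let $m,K\ge1$ be integers with $g\coloneqq\frac{Kt}{2(K+1)}-m+1>0$. Then
\[
 \Pr[S\text{ is $t$-heavy}]\le\binom{k+m-1}{m}\left(\frac{eKtp}{g}\right)^m .
\]
\end{lemma}
\begin{proof}
Take $z$ as in Lemma~\ref{lem:shift} with $\theta=m/t$, independent of $S$. The function $\Phi(a)=(a-m+1)_+^m$ is convex and nondecreasing. Define $\Psi(S)\coloneqq\E_z\Phi(F_S(Kz))$. By Lemma~\ref{lem:fixed}, Lemma~\ref{lem:shift}(a) and $m^m\ge m!$,
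\[
 \E_S\Psi(S)\le(Kp)^m\E\|z\|_1^m\le\binom{k+m-1}{m}(Ktp)^m .
\]
Suppose that $S$ is $t$-heavy with witness $u$. Lemma~\ref{lem:shift}(b), Jensen's inequality and Lemma~\ref{lem:shift}(c) give
\[
 \Psi(S)\ge e^{-m}\E_z\Phi\bigl(F_S(K(u+z))\bigr)\ge e^{-m}\,\Phi\left(\frac{K}{K+1}\cdot\frac t2\right)=(g/e)^m .
\]
The lemma follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail} (the first bound)]
We combine Lemmas~\ref{lem:nec} and~\ref{lem:count}. For $m=1$, take $K=t=1$. Then $g=1/4$, and $\Pr[\err_U(S)>0]\le4ekp$. For $m\ge2$, take $t=(2+\delta)(m-1)$ and $K=\lceil4/\delta\rceil+1\le6/\delta$. Then
\[
 g=(m-1)\frac{K\delta-2}{2(K+1)}\ge\frac{(m-1)\delta}{4},
 \qquad\text{so}\qquad
 \frac{eKt}{g}\le\frac{72e}{\delta^2}<\frac{200}{\delta^2}.\qedhere
\]
\end{proof}

\subsection{Corruption Rates Close to One Half}
The next lemma replaces sets of fixed size by independent symmetric variables. We state it for several sets at once, for use in Section~\ref{sec:data}. Let $\Gamma\in\{0,1\}^{n\times d}$ have as its rows the indicators of independent, uniformly random $s$-element sets, and put $\bar\Gamma_{ij}=\Gamma_{ij}-p$. Let $\Xi\in\{-1,0,1\}^{n\times d}$ have independent entries that take each of the values $\pm1$ with probability $p(1-p)$.

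\begin{lemma}\label{lem:compare}
Every convex $f:\R^{n\times d}\to\R$ satisfies $\E f(\bar\Gamma)\le\E f(4\Xi)$.
\end{lemma}
\begin{proof}
We couple the rows independently. Order $[d]$ uniformly at random. Let $S$ consist of the first $s$ elements and $S'$ of the first $s'$ elements, where $s'\sim\mathrm{Binomial}(d,p)$ is independent of the order. Then $\one_{S'}$ has independent $\mathrm{Bernoulli}(p)$ entries. Put
\[
 h\coloneqq\E(s-s')_+=\E(s'-s)_+\le\tfrac12\sqrt{s(1-p)} .
\]
Given $S$, an element of $S$ lies in $S'$ with probability $1-h/s$, and any other element does so with probability $h/(d-s)$. Hence
\[
 \E[\one_{S'}-p\one\mid S]=\kappa(\one_S-p\one),\qquad
 \kappa\coloneqq1-\frac{h}{s(1-p)}\ge1-\frac1{\sqrt2}>\frac14 .
\]
Subtracting from $\one_{S'}$ an independent copy of itself produces a row of $\Xi$. In this coupling $\E[\Xi\mid\Gamma]=\kappa\bar\Gamma$, so $\E f(\bar\Gamma)\le\E f(\Xi/\kappa)$ by Jensen's inequality. Finally, $a\mapsto\E f(a\Xi)$ is convex and even, and hence nondecreasing for $a\ge0$.
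\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail} (the second bound)]
For $a\in\R^d$, let $G(a)=\ip{\one_S-p\one}{a}$. Lemma~\ref{lem:compare} with $n=1$ gives $\E e^{G(a)}\le e^{8\|a\|_2^2}$, so $G$ has sub-Gaussian increments in the Euclidean metric.

Let $a(u)=(\min\{|u_i|,1\})_{i\in[d]}$ and $T=\{a(u):u\in U,\ \|u\|_1\le t\}$. The entries of $a(u)$ lie in $[0,1]$, so $\|a(u)-a(v)\|_2^2\le\|u-v\|_1$. Thus $T$ contains $0$ and lies in the Euclidean ball of radius $\sqrt t$ about $0$. For $\eta\le\sqrt t$, the volume bound in $(U,\|\cdot\|_1)$ shows that $T$ has a Euclidean $\eta$-net of size at most $(3t/\eta^2)^k$. By the tail form of Dudley's inequality~\cite[Theorem 8.1.6]{Ver18}, with probability at least $1-2e^{-y}$,
\[
 \sup_{a\in T}G(a)\le C\left(\int_0^{\sqrt t}\sqrt{k\ln(3t/\eta^2)}\,\mathrm d\eta+\sqrt{ty}\right)\le C_1\sqrt{t(k+y)}
\]
for an absolute constant $C_1$. For $t=9C_1^2(k+y)/\eps^2$, the last expression equals $\eps t/3$. But if $S$ is $t$-heavy with witness $u$, then $G(a(u))\ge t/2-pt=\eps t/2$. Lemma~\ref{lem:nec} completes the proof.
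\end{proof}

\section{Recovering the Dataset}\label{sec:data}
Let $X,\tilde X\in\R^{n\times d}$ have the clean and the corrupted points as their rows. They agree wherever $\Gamma_{ij}=0$. The rows of $X$ lie in the subspace $V$ spanned by $\mu$ and the columns of $\Sigma$. This subspace is deterministic and has dimension at most $r\coloneqq k+1$. We set
\[
 \ell=4\ln(2nd),\quad b=4B\sqrt{2\ell},\quad \lambda=\frac{7(k+\ell)}n,\quad
 \alpha=2pn,\quad \beta=4\sqrt{\alpha\ell}+2\ell .
\]
Since $\beta\lambda=7(k+\ell)(4\sqrt{2p\ell/n}+2\ell/n)$, the assumption on $n$ in Theorem~\ref{thm:data} implies
\begin{equation}\label{eq:n}
 \beta\lambda\le(\eps/128)^2,\qquad n\eps^2\ge2\ell,\qquad n>k+1 .
\end{equation}

\subsection{The Algorithm}
Define the convex set
\[
 \cM\coloneqq\{M\in\R^{n\times n}:\|M\|_F^2\le r,\ \|Me_i\|_2^2\le\lambda\text{ for all }i\in[n]\},
\]
and, for $Z\in\R^{n\times d}$,
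\[
 \rho(Z)\coloneqq\min\left\{\tfrac12\bigl(\tr P+\alpha\tr Q+\beta\|Q\|_1\bigr):
 \begin{pmatrix}P&Z\\Z^\top&Q\end{pmatrix}\succeq0\right\}.
\]
Feasible block matrices can be added, multiplied by positive scalars, and conjugated by $\mathrm{diag}(I,-I)$. Hence $\rho$ is subadditive and absolutely homogeneous.

\begin{algorithm2e}[ht]
\caption{Recovery by Repeated Refitting}\label{alg}
\KwIn{The corrupted matrix $\tilde X$ and the parameters $k,s,B$.}
\KwOut{Estimates $\hat x^{(1)},\dots,\hat x^{(n)}$.}
For each $j\in[d]$, let $m_j$ be a median of column $j$ of $\tilde X$\;
$\cB\gets\{L\in\R^{n\times d}:|L_{ij}-m_j|\le b/2\text{ for all }i,j\}$\;
$L_0\gets$ the center of $\cB$; $T\gets\lceil2\log_2d\rceil$\;
\For{$t=1,\dots,T$}{
 Find $(L_t,M_t)\in\cB\times\cM$ minimizing $\|L-\tilde X\|_1+8\rho(L-ML_{t-1})$ over $(L,M)\in\cB\times\cM$, up to additive error $b\alpha$\;
}
\Return the rows of $L_T$\;
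\end{algorithm2e}

Each round of Algorithm~\ref{alg} approximately solves a semidefinite program of polynomial size, with $(L,M)$ in an explicit bounded convex body. The running time is therefore polynomial.

Our first lemma shows that multiplication by any $M\in\cM$ makes $\rho$ small.

\begin{lemma}\label{lem:mix}
If $M\in\cM$ and $\|H\|_\infty\le b$, then $\rho(MH)\le\sqrt{\alpha rb\|H\|_1}+\sqrt{\beta\lambda}\,\|H\|_1$.
\end{lemma}
\begin{proof}
For $Z=vw^\top$, take $P=avv^\top$ and $Q=ww^\top/a$, and optimize over $a>0$. This gives
\[
 \rho(vw^\top)\le\|v\|_2\sqrt{\alpha\|w\|_2^2+\beta\|w\|_1^2}\le\|v\|_2\bigl(\sqrt\alpha\|w\|_2+\sqrt\beta\|w\|_1\bigr).
\]
Apply this to each term of $MH=\sum_i(Me_i)(H^\top e_i)^\top$. By the Cauchy--Schwarz inequality,
\[
 \rho(MH)\le\sqrt\alpha\,\|M\|_F\|H\|_F+\sqrt{\beta\lambda}\,\|H\|_1 .
\]
It remains to use $\|M\|_F^2\le r$ and $\|H\|_F^2\le b\|H\|_1$.
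\end{proof}

\subsection{A Uniform Lower Bound on the Loss}
Adding $H_{ij}$ to $X_{ij}$ raises the loss by $|H_{ij}|$ at a clean entry, and lowers it by at most $|H_{ij}|$ at a corrupted entry. So, for every $H$ and every choice of the adversary,
\begin{equation}\label{eq:loss}
 \|X+H-\tilde X\|_1-\|X-\tilde X\|_1\ge\|H\|_1-2\ip{\Gamma}{|H|}=\eps\|H\|_1-2\ip{\bar\Gamma}{|H|}.
\end{equation}
We bound the last term by the usual contraction argument~\cite{LT91}, which we include for completeness.

\begin{lemma}\label{lem:contract}
For every continuous $\psi:\R^{n\times d}\to\R$,
\[
 \E\sup_{\|H\|_\infty\le b}\bigl[2\ip{\bar\Gamma}{|H|}-\psi(H)\bigr]\le
 \E\sup_{\|H\|_\infty\le b}\bigl[8\ip{\Xi}{H}-\psi(H)\bigr].
\]
\end{lemma}
\begin{proof}
The supremum on the left is convex in $\bar\Gamma$, so Lemma~\ref{lem:compare} lets us replace $2\bar\Gamma$ by $8\Xi$. We then remove the absolute values one entry at a time. Condition on all entries of $\Xi$ other than $\Xi_{ij}$. If $\Xi_{ij}=0$, nothing changes. Given $\Xi_{ij}\ne0$, the expected supremum equals
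\[
 \tfrac12\sup_{H,H'}\bigl[A(H)+A(H')+8(|H_{ij}|-|H'_{ij}|)\bigr],
\]
where $A$ collects the other terms. Bound $|H_{ij}|-|H'_{ij}|$ by $|H_{ij}-H'_{ij}|$. By the symmetry between $H$ and $H'$, the resulting supremum is unchanged if we write $H_{ij}-H'_{ij}$ instead. This gives the expected supremum with $H_{ij}$ in place of $|H_{ij}|$.
\end{proof}

Let $\rho_V(H)$ be the infimum of $\rho(H-A)$ over matrices $A$ whose rows lie in $V$. Define
\[
 D\coloneqq\sup_{\|H\|_\infty\le b}\left[2\ip{\bar\Gamma}{|H|}-\frac\eps2\|H\|_1-8\rho_V(H)\right]\ge0 .
\]
The only randomness in $D$ comes from the corruption locations. In particular, the adversary has no influence on it.

\begin{lemma}\label{lem:D}
$\E D\le33\,b\alpha r/\eps$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:contract}, it suffices to bound the expectation of
\[
 D^\circ\coloneqq\sup_{\|H\|_\infty\le b}\left[8\ip{\Xi}{H}-\frac\eps2\|H\|_1-8\rho_V(H)\right].
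\]
Let $\Pi_V$ be the orthogonal projection onto $V$, and write $\Xi=\Xi\Pi_V+W$. We will absorb $W$ into the term $\rho_V$, and $\Xi\Pi_V$ into the $\ell_1$ term.

\paragraph{The Gram matrix of $W$.} The rows of $W$ are independent, and $\E W^\top W=2p(1-p)n(I-\Pi_V)\preceq\alpha I$. Each entry has the form $W_{ij}=\sum_la_l\Xi_{il}$ with $\|a\|_2\le1$. Condition on $|\Xi|$ and apply Khintchine's inequality. For every integer $m\ge1$, this gives
\[
 \E W_{ij}^{2m}\le2^mm!\,\E\Bigl(\sum_la_l^2\Xi_{il}^2\Bigr)^m\le2^mm!\cdot2p,
\]
because the sum in parentheses lies in $[0,1]$ and has mean at most $2p$. By the Cauchy--Schwarz inequality, for all $j,j'\in[d]$ and $m\ge2$,
\[
 \sum_{i=1}^n\E|W_{ij}W_{ij'}|^m\le\frac{m!}2\cdot8\alpha\cdot2^{m-2}.
\]
This is the moment condition in Bernstein's inequality~\cite[Theorem 2.10]{BLM13}, with variance factor $8\alpha$ and scale $2$. So each entry of $W^\top W$ is within $\sqrt{16\alpha\ell}+2\ell=\beta$ of its mean, except with probability $2e^{-\ell}$. Outside an event of probability $2d^2e^{-\ell}\le1/(8d^2)$, it follows that
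\begin{equation}\label{eq:gram}
 \ip{W^\top W}{Q}\le\alpha\tr Q+\beta\|Q\|_1\qquad\text{for all }Q\succeq0 .
\end{equation}

\paragraph{Absorbing the two parts.} Assume~\eqref{eq:gram}. If $(P,Q)$ is feasible for $\rho(Z)$, then
\[
 0\le\tr\left[\begin{pmatrix}I&-W\end{pmatrix}\begin{pmatrix}P&Z\\Z^\top&Q\end{pmatrix}\begin{pmatrix}I\\-W^\top\end{pmatrix}\right]
 =\tr P-2\ip WZ+\ip{W^\top W}{Q}.
\]
Hence $\ip WZ\le\rho(Z)$ for all $Z$. The rows of $W$ are orthogonal to $V$, so $\ip WH\le\rho_V(H)$ for all $H$. Using $\|H\|_1\ge\|H\|_F^2/b$, we obtain
\[
 D^\circ\le\sup_H\left[8\ip{\Xi\Pi_V}{H}-\frac{\eps}{2b}\|H\|_F^2\right]=\frac{32b}{\eps}\|\Xi\Pi_V\|_F^2 .
\]
When \eqref{eq:gram} fails, we still have $D^\circ\le8bnd$. Since $\E\|\Xi\Pi_V\|_F^2\le\alpha r$ and $n/d\le\alpha$,
\[
 \E D^\circ\le32b\alpha r/\eps+bn/d\le33b\alpha r/\eps.\qedhere
\]
\end{proof}

\subsection{Each Round Halves the Error}
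Let $\cE$ be the event that $X\in\cB$ and that $\Pi X=X$ for some $\Pi\in\cM$.

\begin{lemma}\label{lem:good}
$\Pr[\cE]\ge1-(nd)^{-3}$.
\end{lemma}
\begin{proof}
Except with probability $2nde^{-\ell}$, all entries satisfy $|X_{ij}-\mu_j|\le B\sqrt{2\ell}=b/4$. By Hoeffding's inequality and~\eqref{eq:n}, every column has fewer than $n/2$ corrupted entries, except with probability $de^{-n\eps^2/2}\le de^{-\ell}$. When both statements hold, $|m_j-\mu_j|\le b/4$ for all $j$, so $X\in\cB$.

Write $X=\one\mu^\top+GA^\top$, where $AA^\top=\Sigma$ and $G\in\R^{n\times k}$ is standard Gaussian. Let $\Pi$ be the orthogonal projection onto the span of $\one$ and the columns of $G$. Then $\Pi X=X$ and $\|\Pi\|_F^2\le r$. The matrix $\Pi-\one\one^\top/n$ projects onto a uniformly random $k$-dimensional subspace of $\one^\perp$. Therefore
\[
 \|\Pi e_i\|_2^2=\frac1n+\frac{n-1}{n}\,\zeta_i,
\]
where $\zeta_i$ is the squared length of the projection of a fixed unit vector of $\one^\perp$ onto that subspace. For $a>1$, \cite[Lemma 2.2]{DG03} gives $\Pr[\zeta_i\ge ak/(n-1)]\le e^{k(1-a+\ln a)/2}$. This is at most $e^{-ak/4}$ when $a\ge6$. Taking $a=6(k+\ell)/k$ shows that $\Pi\in\cM$, except with probability $ne^{-\ell}$.

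The total failure probability is at most $4nde^{-\ell}\le(nd)^{-3}$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $H_t=L_t-X$. On the event $\cE$, for every $t\in[T]$,
\[
 \|H_t\|_1\le\frac12\|H_{t-1}\|_1+\frac{2D}{\eps}+\frac{1026\,b\alpha r}{\eps^2}.
\]
\end{lemma}
\begin{proof}
Since $X$ and all the iterates lie in $\cB$, the entries of $H_{t-1}$ and $H_t$ are bounded by $b$. The pair $(X,\Pi)$ is feasible in round $t$, and $X-\Pi L_{t-1}=-\Pi H_{t-1}$. Thus
\[
 \|L_t-\tilde X\|_1-\|X-\tilde X\|_1\le8\rho(\Pi H_{t-1})-8\rho(L_t-M_tL_{t-1})+b\alpha .
\]
By~\eqref{eq:loss} and the definition of $D$, the left-hand side is at least $\frac\eps2\|H_t\|_1-8\rho_V(H_t)-D$. Next,
\[
 H_t=(L_t-M_tL_{t-1})+M_tH_{t-1}+(M_t-I)X,
\]
and the rows of the last summand lie in $V$. So $\rho_V(H_t)\le\rho(L_t-M_tL_{t-1})+\rho(M_tH_{t-1})$. Together, these inequalities give
\[
 \frac\eps2\|H_t\|_1\le D+b\alpha+8\rho(\Pi H_{t-1})+8\rho(M_tH_{t-1}).
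\]
Put $h=\|H_{t-1}\|_1$ and apply Lemma~\ref{lem:mix} to the last two terms:
\[
 \|H_t\|_1\le\frac{2D+2b\alpha}{\eps}+\frac{32}{\eps}\sqrt{\alpha rbh}+\frac{32}{\eps}\sqrt{\beta\lambda}\,h .
\]
The second term is at most $h/4+1024\,b\alpha r/\eps^2$ by the AM--GM inequality. The third is at most $h/4$ by~\eqref{eq:n}.
\end{proof}

\subsection{Completing the Proofs}
\begin{proof}[Proof of Theorem~\ref{thm:data}]
On $\cE$ we have $2^{-T}\|H_0\|_1\le bnd/d^2\le b\alpha$. Iterating Lemma~\ref{lem:step} gives
\[
 \one_\cE\cdot\|L_T-X\|_1\le\frac{4D}{\eps}+\frac{2053\,b\alpha r}{\eps^2}.
\]
By Lemma~\ref{lem:D}, the right-hand side has expectation $O(b\alpha r/\eps^2)=O(nBkp\sqrt{\log(nd)}/\eps^2)$. Lemma~\ref{lem:good} bounds the probability of $\cE$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:each}]
We use \cite[Theorem 4]{KQS24}: if $ks\le c_0d$, a polynomial-time algorithm with exact real arithmetic recovers $V$ with high probability from $\tilde O(k^2)$ corrupted samples. Run this algorithm, clip each entry of $\tilde X$ to its interval in $\cB$, and apply BP with the recovered subspace to each row.

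Let $\cE'$ be the event that $V$ is recovered and $X\in\cB$. It has high probability by Lemma~\ref{lem:good}. On $\cE'$, clipping leaves the clean entries unchanged and reduces every corruption to size at most $b$. Thus $\one_{\cE'}\|\hat x^{(i)}-x^{(i)}\|_1\le b\cdot\err_V(S^{(i)})$. Now apply Corollary~\ref{cor:exp}, with $\dim V\le k+1$ and $\eps\ge1-2c_0$.
\end{proof}

\subsection{A Single Convex Program for Large Samples}\label{sec:nuclear}
A further question in~\cite[Section 6.3]{KQS24} is whether the standard robust PCA program works in this model. With an entrywise constraint and enough samples, it does so on average over the points, and Gaussianity is not needed.

\begin{proposition}
Fix any $b>0$ and $r\ge1$. Let $X$ be any matrix of rank at most $r$ that lies in a product $\cB$ of intervals of length $b$, and let $\tilde X$ agree with $X$ wherever $\Gamma_{ij}=0$. Let $\hat L$ minimize $\|L-\tilde X\|_1+\gamma\|L\|_*$ over $L\in\cB$, where $\gamma=C\sqrt{p(n+d)+\ell}$. Then $\E\|\hat L-X\|_1=O(br\gamma^2/\eps^2)$. For $n\ge d\ln(nd)$, this is $O(brp/\eps^2)$ per row.
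\end{proposition}
\begin{proof}
Applied to the symmetric dilation of $\Xi$, \cite[Corollary 3.12]{BvH16} gives
\[
 \Pr\bigl[\|\Xi\|_{\mathrm{op}}>3\sqrt{2p(n+d)}+t\bigr]\le(n+d)e^{-ct^2}.
\]
So $8\|\Xi\|_{\mathrm{op}}\le\gamma$, except with probability $(n+d)e^{-\ell}$. Let $D'=\sup_{\|H\|_\infty\le b}[2\ip{\bar\Gamma}{|H|}-\gamma\|H\|_*]$. Lemma~\ref{lem:contract} yields $\E D'\le8bnd(n+d)e^{-\ell}\le b$.

For $H=\hat L-X$, optimality and~\eqref{eq:loss} give $\eps\|H\|_1\le D'+\gamma(\|H\|_*+\|X\|_*-\|X+H\|_*)$. Obtain $H''$ by projecting $H$ away from both the column space and the row space of $X$, and let $H'=H-H''$. Then $H'$ has rank at most $2r$, $\|H'\|_F\le\|H\|_F$, and $\|X+H''\|_*=\|X\|_*+\|H''\|_*$. Therefore
\[
 \eps\|H\|_1\le D'+2\gamma\|H'\|_*\le D'+2\gamma\sqrt{2rb\|H\|_1}\le D'+\frac\eps2\|H\|_1+\frac{4\gamma^2rb}{\eps}.
\]
Rearranging and taking expectations proves the claim.
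\end{proof}

\section{Discussion and Open Problems}
Corollary~\ref{cor:exp} and Theorem~\ref{thm:lower}(a) determine the minimax error of Problem~\ref{prob:one} up to a constant factor. Three gaps remain for Problem~\ref{prob:many}.

\paragraph{Individual points when $ks\gg d$?} In this range we bound only the average error. Our proof does not rule out an adversary that coordinates the corruptions of all samples to harm one designated point.

\paragraph{The exact logarithm?} For $n\le d^{O(1)}$ and constant $\eps$, the upper and lower bounds contain $\sqrt{\log d}$ and $\sqrt{\log(d/s)}$ respectively. These differ in order when $s=d^{1-o(1)}$.

\paragraph{Nearly linear sample size?} For constant $\eps$, Theorem~\ref{thm:data} uses $\tilde O(k)$ samples when $ks=O(d)$, but $\tilde O(k^2)$ samples at a constant corruption rate. The quadratic term comes from the entrywise control of $W^\top W$ in~\eqref{eq:gram}. We do not know whether an efficient algorithm can avoid it.

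\begin{thebibliography}{GWLCM10}\small
\bibitem[ACL19]{ACL19} P. Alquier, V. Cottet, and G. Lecu\'e. Estimation bounds and sharp oracle inequalities of regularized procedures with Lipschitz loss functions. \emph{Ann. Statist.}, 2019.
\bibitem[AEJL07]{AEJL07} A. d'Aspremont, L. El Ghaoui, M. Jordan, and G. Lanckriet. A direct formulation for sparse PCA using semidefinite programming. \emph{SIAM Review}, 2007.
\bibitem[ANW12]{ANW12} A. Agarwal, S. Negahban, and M. Wainwright. Noisy matrix decomposition via convex relaxation: Optimal rates in high dimensions. \emph{Ann. Statist.}, 2012.
\bibitem[BLM13]{BLM13} S. Boucheron, G. Lugosi, and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[BMP08]{BMP08} F. Bach, J. Mairal, and J. Ponce. Convex sparse matrix factorizations. arXiv:0812.1869, 2008.
\bibitem[BvH16]{BvH16} A. Bandeira and R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.}, 2016.
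\bibitem[CDS01]{CDS01} S. Chen, D. Donoho, and M. Saunders. Atomic decomposition by basis pursuit. \emph{SIAM Review}, 2001.
\bibitem[CLMW11]{CLMW11} E. Cand\`es, X. Li, Y. Ma, and J. Wright. Robust principal component analysis? \emph{J. ACM}, 2011.
\bibitem[CLZ26]{CLZ26} M. Cao, H. Liu, and H. Zhang. A near-optimal linear range for the Erd\H{o}s Matching Conjecture. arXiv:2608.19118, 2026.
\bibitem[CP15]{CP15} M. Cohen and R. Peng. $\ell_p$ row sampling by Lewis weights. In \emph{STOC}, 2015.
\bibitem[CSW26]{CSW26} C. Chi, S. Sun, and Y. Wang. A proof of the Erd\H{o}s Matching Conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables. arXiv:2610.16203, 2026.
\bibitem[DG03]{DG03} S. Dasgupta and A. Gupta. An elementary proof of a theorem of Johnson and Lindenstrauss. \emph{Random Structures Algorithms}, 2003.
\bibitem[DK26]{DK26} F. Dai and E. Kosov. Empirical approximation of $L_p$ norms for $p\in(0,2)$. arXiv:2611.05930, 2026.
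\bibitem[DLN+21]{DLNNST21} T. d'Orsi, C.-H. Liu, R. Nasser, G. Novikov, D. Steurer, and S. Tiegel. Consistent estimation for PCA and sparse regression with oblivious outliers. arXiv:2111.02966, 2021.
\bibitem[DPT21]{DPT21} I. Diakonikolas, J. Park, and C. Tzamos. ReLU regression with Massart noise. arXiv:2109.04623, 2021.
\bibitem[EV13]{EV13} E. Elhamifar and R. Vidal. Sparse subspace clustering: Algorithm, theory, and applications. \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 2013.
\bibitem[GWL+10]{GWLCM10} A. Ganesh, J. Wright, X. Li, E. Cand\`es, and Y. Ma. Dense error correction for low-rank matrices via principal component pursuit. arXiv:1001.2362, 2010.
\bibitem[JLLS23]{JLLS23} A. Jambulapati, J. Lee, Y. Liu, and A. Sidford. Sparsifying sums of norms. In \emph{FOCS}, 2023.
\bibitem[KLT17]{KLT17} O. Klopp, K. Lounici, and A. Tsybakov. Robust matrix completion. \emph{Probab. Theory Related Fields}, 2017.
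\bibitem[KQS24]{KQS24} W. Kong, M. Qiao, and R. Sen. A combinatorial approach to robust PCA. In \emph{ITCS}, pages 70:1--70:22, 2024. Statement numbers refer to arXiv:2311.16416.
\bibitem[LRS15]{LRS15} T. Liang, A. Rakhlin, and K. Sridharan. Learning with square loss: Localization through offset Rademacher complexity. In \emph{COLT}, 2015.
\bibitem[LT91]{LT91} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem[Pr\'e73]{Pre73} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 1973.
\bibitem[RR26]{RR26} V. Reis and T. Rothvoss. Linear-size $\ell_1$ sparsifiers. arXiv:2606.28147, 2026.
\bibitem[Tal90]{Tal90} M. Talagrand. Embedding subspaces of $L_1$ into $\ell_1^N$. \emph{Proc. Amer. Math. Soc.}, 1990.
\bibitem[Ver18]{Ver18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, first edition, 2018.
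\bibitem[VM82]{VM82} V. Vatutin and V. Mikhailov. Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. \emph{Theory Probab. Appl.}, 27, 1982.
\end{thebibliography}

\appendix
\section{The Expected Error of Basis Pursuit}
\begin{proof}[Proof of Corollary~\ref{cor:exp}]
We bound $\E\err_U(S)$. Lemma~\ref{lem:nec} gives the bound $2s$. If $p\ge1/2400$, integrating~\eqref{eq:tail2} gives $O(k/\eps^2)=O(kp/\eps^2)$.

Suppose that $p<1/2400$. By~\eqref{eq:tail1} with $\delta=1$,
\[
 \E\err_U(S)\le3\sum_{m\ge1}\min\left\{1,\binom{k+m-1}{m}(200p)^m\right\}.
\]
If $kp\le1/400$, then $\binom{k+m-1}m\le k^m$ shows that the sum is at most $400kp$. Otherwise, use $\binom{k+m-1}m\le(e(k+m)/m)^m$. Each term with $m\ge2400kp$ is at most $(200e(kp/m+p))^m\le2^{-m}$. The sum is then at most $2400kp+1\le2800kp$.
\end{proof}

\section{Lower Bounds}\label{app:lower}
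By scaling, we take $B=1$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $R=\min\{d/k,1/\eps^2\}$, so that the claimed bound is $\Omega(kpR)$. Let $R_0\ge8$ be a large absolute constant.

If $R\le R_0$, take $U=\Span(e_1,\dots,e_k)$ and let $x_1,\dots,x_k$ be independent uniform signs. The adversary sets the coordinates in $S$ to zero. An erased sign is independent of the observation, so the expected error is at least $kp$.

If $R>R_0$, then $p\ge1/4$. Choose an even integer $w\in[R/4,R/2]$, and let $U$ be spanned by the indicators of $k$ disjoint blocks of size $w$. On each block, $x$ takes an independent uniform value in $\{\pm1/2\}$. If a block contains at least $w/2$ elements of $S$, the adversary negates a uniformly random set of $w/2$ of these coordinates. It leaves the other blocks unchanged.

Condition on the number of elements of $S$ in each block. An altered block displays a uniformly random balanced sign pattern, independent of its clean value and of the other blocks. Every estimator therefore has expected error at least $w/2$ on it.

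The number of elements of $S$ in a block is hypergeometric. Its mean is $w/2-\eps w/2\ge w/2-\sqrt w/2$, and its variance is $wp(1-p)\frac{d-w}{d-1}\ge w/16$. Thus $w/2$ is at most two standard deviations above the mean. A hypergeometric variable is distributed as a sum of independent Bernoulli variables~\cite{VM82}, so the Berry--Esseen theorem applies. It shows that a block is altered with probability at least $\Pr[\N(0,1)\ge2]-O(w^{-1/2})$, which exceeds $1/100$ for large $R_0$. The expected error is at least $kw/200=\Omega(kpR)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Take $\mu=0$ and $\Sigma=\sum_{j\le k}e_je_j^\top$. Our adversary treats the points independently, so it suffices to consider one point. If $p\ge1/20$, setting the coordinates in $S$ to zero forces expected error at least $kp\sqrt{2/\pi}$, which proves the claim.

Suppose that $p<1/20$. Choose $\tau$ with $\Pr[\N(0,1)>\tau]=4p$, so that $\tau=\Omega(\sqrt{\log(1/p)})$. Let $\nu$ be the law of a standard Gaussian conditioned to exceed $\tau$, and let $k'=\min\{k,\lfloor d/2\rfloor\}\ge k/3$. The adversary replaces each coordinate in $S\cap[k']$ by an independent draw from $\nu$ and changes nothing else.

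Fix $j\in[k']$, and reveal $S\cap([k']\setminus\{j\})$ to the estimator. Given this set, the other observed coordinates are independent of $(x_j,\tilde x_j)$. We may therefore condition on them and view the estimate of $x_j$ as a function $f(\tilde x_j)$. The conditional probability $\pi$ that $j\in S$ satisfies $\pi\le s/(d-k'+1)\le2p$ and $\E\pi=p$.

Let $g\sim\N(0,1)$ and $v\sim\nu$ be independent. With probability $\pi$, coordinate $j$ is corrupted, and $(x_j,\tilde x_j)$ is distributed as $(g,v)$. With probability $4p(1-\pi)\ge\pi$, it is clean and exceeds $\tau$, and the pair is distributed as $(v,v)$. The conditional expected error on coordinate $j$ is thus at least
\[
 \pi\,\E\bigl[|f(v)-g|+|f(v)-v|\bigr]\ge\pi\,\E|v-g|\ge\pi\tau .
\]
Averaging over the revealed set and summing over $j$ gives the lower bound $k'p\tau$.
\end{proof}

For large $d$, this bound persists when an event of probability at most $d^{-3}$ is discarded, as in Theorem~\ref{thm:data}. Indeed, clip each estimated coordinate to $[-\Lambda,\Lambda]$, where $\Lambda=3\sqrt{\ln d}$. The full expected error of the clipped estimator exceeds the restricted expected error of the original by at most $2\Lambda d^{-2}+d\,\E(|g|-\Lambda)_+=o(1/d)$, while $kp\ge1/d$.

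\end{document}
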